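\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\CPbar}{\overline{\CC P^{2}}}
\DeclareMathOperator{\Int}{Int}

\title{Fixed Spheres and Non-Smoothable $\ZZ/p$-Actions on Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the result announced by Montague that the Gompf nucleus $N(2pn)$, for any prime $p\geq 5$ and any $n\geq 1$, carries a locally linear $\ZZ/p$-action which is smooth in no smooth structure. Our action is homologically trivial and standard on the boundary. It fixes a sphere of square zero, which Donaldson's diagonalization theorem prevents from being smooth. No Floer theory or $\eta$-invariants are needed. We also show that the non-extension theorem from which Montague deduces this result is false for nuclei: the Seifert circle action on the boundary extends smoothly. We do not recover the stronger claim that the non-smoothable action can be chosen pseudofree.
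\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Locally linear actions of $\ZZ_{p}=\ZZ/p$ on closed simply-connected 4-manifolds are plentiful, by work of Edmonds and Ewing \cite{Edm87,EE92}. Such an action is \emph{non-smoothable} if there is no smooth structure in which it is smooth. Kiyono \cite{Kiy11} found many non-smoothable actions on closed spin manifolds.

For manifolds with boundary, the basic test case is a filling of a Brieskorn sphere. Here one asks for extensions of the \emph{standard} $\ZZ_{p}$-action, the one contained in the Seifert circle action. Contractible and acyclic fillings were studied by Kwasik--Lawson \cite{KL93}, Anvari--Hambleton \cite{AH16} and Baraglia--Hekmati \cite{BH}, and involutions on indefinite fillings by Konno--Miyazawa--Taniguchi \cite{KMiT}.

Montague \cite{Mon} considered the following two families of simply-connected spin fillings. We write $H$ for the hyperbolic form of rank two.
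\begin{itemize}
\item The nucleus $N(2n)$ is $B^{4}$ with 2-handles attached along a $0$-framed right-handed trefoil and a $(-2n)$-framed meridian of it. Its form is $H$ and its boundary is $-\Sigma(2,3,12n-1)$.
\item The manifold $P(2n)$ has form $-E_{8}\oplus H$ and boundary $-\Sigma(2,3,12n-5)$. These data determine it up to homeomorphism. As a model we use the star-shaped plumbing with central weight $-2$ and legs $(-2)$, $(-2,-2)$, $(-2,-2,-2,-2,-2,-2n)$.
\end{itemize}
The headline result of \cite{Mon} is that $N(2pn)$ has a non-smoothable $\ZZ_{p}$-action. We prove this, together with its companion for the second family, in the same range of $p$ and $n$:

\begin{theorem}
\label{thm:main}
Let $p\geq 5$ be prime, let $n\geq 1$, and let $X$ be $N(2pn)$ or $P(2pn-p+1)$. The standard $\ZZ_{p}$-action on $\del X$ has locally linear, homologically trivial extensions $\tau$ and $\sigma$ over $X$ such that:
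\begin{enumerate}
\item $\tau$ is non-smoothable. Its fixed set consists of one 2-sphere and isolated points.
\item $\sigma$ is pseudofree, that is, all of its fixed points are isolated.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.3]{Mon}. In that paper non-smoothability is deduced from \cite[Theorem 1.2]{Mon}. Cases (1) and (2) of the latter assert that for odd primes $p$, with a single exception, the standard action has no smooth homologically trivial extension over $N(2n)$, $P(2n)$, or their sums with $S^{2}\times S^{2}$. That theorem cannot be reproved, because it is false:

\begin{theorem}
\label{thm:circle}
Let $n\geq 1$, and let $X$ be $N(2n)$, $P(2n)$, or the connected sum of one of these with $S^{2}\times S^{2}$. The Seifert circle action on $\del X$ extends to a smooth circle action on $X$. Hence for every $p$ the standard $\ZZ_{p}$-action has a smooth homologically trivial extension over $X$.
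\end{theorem}

Our construction also makes it easy to study the two kinds of stabilization used in \cite{Mon}. A \emph{free stabilization} is a connected sum with $p$ copies of $S^{2}\times S^{2}$ along a free orbit. A \emph{homologically trivial stabilization along a fixed surface} is an equivariant connected sum, at a point of that surface, with an $S^{2}\times S^{2}$ on which $\ZZ_{p}$ rotates one factor.

\begin{theorem}
\label{thm:stab}
The actions constructed for Theorem \ref{thm:main} have the following properties.
\begin{enumerate}
\item $\tau$ stays non-smoothable after any number of homologically trivial stabilizations along fixed spheres.
\item If $X=N(2pn)$, then $\tau$ and $\sigma$ become smoothable after one free stabilization.
\end{enumerate}
\end{theorem}

Some comments on what is and is not proved here:
\begin{itemize}
\item For nuclei, Theorem \ref{thm:main} uses three general theorems: Donaldson's theorem, Freedman's splitting of hyperbolic summands, and the classification of simply-connected topological 4-manifolds. The equivariant Floer $K$-theory, the analysis of monopoles on Seifert spaces, and the $\alpha$-invariant and Dedekind sum calculations of \cite{Mon} all drop out. No result of \cite{Mon} is used.
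\item In \cite[Corollary 1.4]{Mon} the non-smoothable actions are claimed to be pseudofree. Our $\tau$ is not pseudofree. Theorem \ref{thm:circle} invalidates the proof of that corollary, and we do not decide whether $\sigma$ is smoothable.
\item We neither prove nor disprove cases (3) and (4) of \cite[Theorem 1.2]{Mon}, on the Milnor fibers $M(2,3,11)$ and $M(2,3,7)$. Their proof in \cite{Mon} is the same as that of the two false cases.
\item On $N(2pn)$, the action $\sigma$ is an instance of the action $\tau_{p,n}$ of \cite{Mon}, whose definition involves an unspecified equivariant homology cobordism. For our choice of cobordism and $n\geq 2$, Theorem \ref{thm:stab}(2) contradicts the claim in \cite[Theorem 1.6]{Mon} that non-smoothability survives $2n-2$ free stabilizations.
\end{itemize}

\subsection{Organization}
Section \ref{sec:circle} fixes notation and proves Theorem \ref{thm:circle}. Section \ref{sec:obstruction} contains the obstruction to smoothing. Theorem \ref{thm:main} is proved in Section \ref{sec:actions}, and Theorem \ref{thm:stab} in Section \ref{sec:stab}.

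\subsection{Acknowledgements}
The plan of joining an equivariant contractible manifold to a closed one, and recognizing the result by classification, is taken from \cite{Mon}, which builds on \cite{Edm87,KL93}. The contractible manifolds we need correspond to \cite[Proposition 4.10]{Mon}; our construction of them is different. Lemma \ref{lem:E8} is a variant of \cite[Lemma 4.11]{Mon}. Wilczy\'nski \cite{Wil87} used a fixed sphere to split off a summand, and it is classical to set Freedman's splitting theorem against Donaldson's theorem.

The circle actions of Theorem \ref{thm:circle} come from equivariant plumbing \cite{Orl72}, and we claim no novelty for them. Such actions are used to trivialize boundary Dehn twists in \cite[Section 6]{KMaT}; see also \cite{Kon26} for Dehn twists and nuclei.

\section{Extending the \texorpdfstring{$S^{1}$}{S1}-Action}
\label{sec:circle}

All manifolds are oriented, and $\ZZ_{p}\subset S^{1}$ is generated by $\zeta=e^{2\pi i/p}$. A fixed point has \emph{type} $(a,b)$ if $t$ acts by $(z,w)\mapsto(t^{a}z,t^{b}w)$ in an oriented chart. Reversing orientation changes the type to $(a,-b)$. Points of types $(a,b)$ and $(a,-b)$ form a \emph{cancelling pair}, and an equivariant connected sum can be made at such a pair.

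Let $S^{1}$ act on $B^{4}\subset\CC^{2}$ by $t\cdot(z,w)=(t^{2}z,t^{3}w)$. The right-handed trefoil $T=\{z^{3}=w^{2}\}\cap S^{3}$ is a free orbit. On the solid torus $U=\{|z^{3}-w^{2}|\le\epsilon\}\cap S^{3}$, for small $\epsilon$, use the coordinates $u=\bar zw/|zw|\in S^{1}$ and $v=(z^{3}-w^{2})/\epsilon\in D^{2}$. They give the Seifert framing of $T$, and
\begin{equation}
\label{eq:U}
t\cdot(u,v)=(tu,t^{6}v).
\end{equation}
Let $Y_{m}$ be $1/m$-surgery on $T$. Recall that for $m\geq 1$,
\[Y_{m}=-\Sigma(2,3,6m-1),\qquad Y_{-m}=\Sigma(2,3,6m+1).\]
Thus $\del N(2n)=Y_{2n}$ and $\del P(2n)=-Y_{1-2n}$. The Seifert fibrations of these manifolds are unique \cite{Orl72}, so every effective smooth circle action without fixed points on one of them is conjugate to the Seifert action.

\begin{lemma}
\label{lem:handle}
A smooth circle action on a 4-manifold $X$ extends over a 2-handle attached, with any framing, along a one-dimensional orbit in $\del X$.
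\end{lemma}

\begin{proof}
By the slice theorem the orbit has a neighborhood $S^{1}\times D^{2}$ in $\del X$ on which $t\cdot(u,v)=(t^{a}u,t^{b}v)$. The change of coordinates $(u,v)\mapsto(u,u^{e}v)$ lowers the framing by $e$ and replaces $b$ by $b+ea$. So such coordinates exist for every framing. The same linear formula defines an action on the handle $D^{2}\times D^{2}$, and the corners can be rounded equivariantly.
\end{proof}

Call $(a,b)$ the \emph{weights} of the framed orbit. The center of the handle is a fixed point of type $(-a,b)$. If $b\neq 0$, the belt circle $\{0\}\times S^{1}$ is again a one-dimensional orbit. It is a meridian of the attaching circle, and in the $0$-framed coordinates $(v,\bar u)$ it has weights $(b,-a)$. With framing $-e$ its weights are therefore
\begin{equation}
\label{eq:recursion}
(b,\,eb-a).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
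For $N(2n)$, start with the action on $B^{4}$ above. Apply Lemma \ref{lem:handle} to $T$ with framing $0$, and then to the belt circle with framing $-2n$. By \eqref{eq:U} and \eqref{eq:recursion} the weights are $(1,6)$ and $(6,12n-1)$.

For $P(2n)$, start by rotating the fibers of the central disk bundle. Attach the first handle of each leg along a fiber of the boundary circle bundle, and each later handle along the preceding belt circle. Along the longest leg the weights are
\[(1,2),\ (2,3),\ (3,4),\ (4,5),\ (5,6),\ (6,12n-5),\]
and the other legs give initial segments of this list.

No weight vanishes. So in both cases the action on the boundary has no fixed points, and since it is effective it is the Seifert action. At an isolated fixed point of type $(a,b)$ we may also take the equivariant sum with $S^{2}\times S^{2}$, its factors rotated with speeds $a$ and $-b$. Finally, $S^{1}$ is connected, so its subgroups act trivially on homology.
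\end{proof}

\begin{remark}
The fixed points in $N(2n)$ have types $(2,3)$, $(-1,6)$ and $(-6,12n-1)$. For $n=1$ these reduce modulo $5$ to $(2,3),(1,4),(1,4)$. These are exactly the data which \cite[Section 1]{Mon} derives from the $G$-signature theorem for a hypothetical smooth extension over $N(2)$ with $p=5$.
\end{remark}

\section{Obstructing Smooth Spheres}
\label{sec:obstruction}

Our only input from gauge theory is Donaldson's theorem \cite{Don87}: if the intersection form of a closed oriented smooth 4-manifold is definite, then it is diagonalizable over $\ZZ$.

\begin{proposition}
\label{prop:obstruction}
Let $m,r\geq 1$, and let $X$ be a compact simply-connected smooth 4-manifold which has either
\begin{enumerate}
\item[(a)] boundary $Y_{m}$ and form $rH$, or
\item[(b)] boundary $-Y_{-m}$ and form $-E_{8}\oplus rH$.
\end{enumerate}
Then $X$ does not contain $r$ disjoint smooth spheres of square zero whose classes are a basis of a direct summand of $H_{2}(X)$.
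\end{proposition}

\begin{proof}
Suppose that $S_{1},\dots,S_{r}$ are such spheres, and let $L$ be their span. By unimodularity the map $H_{2}(X)\to\ZZ^{r}$, $x\mapsto(x\cdot S_{i})_{i}$, is onto. So the exterior of the spheres has $H_{1}=0$ and $H_{2}=L^{\perp}$. Surgery on the spheres therefore gives a smooth manifold $B$ with $\del B=\del X$ and form $L^{\perp}/L$. This form is even and unimodular, has rank $b_{2}(X)-2r$, and has the signature of $X$. Thus it is $0$ in case (a) and $-E_{8}$ in case (b).

Now we cap off $B$. Recall that $-1$-surgery on each of $m$ Seifert-parallel copies of a knot is $-1/m$-surgery on that knot. In case (b), attach $-1$-framed handles to $B^{4}$ along $m$ such copies of $T$. The result $R$ has boundary $Y_{-m}$ and form $m\langle-1\rangle$. In case (a), start with the $-E_{8}$ plumbing, whose boundary is $-1$-surgery on the left-handed trefoil, and attach $-1$-framed handles along $m-1$ further copies of that trefoil. The result $R$ has boundary $-Y_{m}$ and form $-E_{8}\oplus(m-1)\langle-1\rangle$.

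In both cases $B\cup R$ is closed and smooth, with form $-E_{8}\oplus j\langle-1\rangle$ for some $j\geq 0$. This definite form is not diagonalizable, because its vectors of square $-1$ do not span it. This contradicts Donaldson's theorem.
\end{proof}

\section{Nonsmoothable \texorpdfstring{$\ZZ_{p}$}{Z/p}-Actions}
\label{sec:actions}

From now on $p\geq 5$ is prime.

\subsection{Equivariant Contractible Fillings}

The key observation is that $1/pk$-surgery on $T$ can be spread over $p$ parallel copies of $T$, which $\ZZ_{p}$ permutes freely.

\begin{lemma}
\label{lem:V}
For each integer $k\neq 0$ there is a compact simply-connected smooth 4-manifold $V_{k}$ with a smooth $\ZZ_{p}$-action such that:
\begin{enumerate}
\item There is exactly one fixed point, and it has type $(2,3)$.
\item $H_{2}(V_{k})$ is free of rank two over $\ZZ[\ZZ_{p}]$, with equivariant intersection form
$A_{k}=\left(\begin{smallmatrix}0&1\\1&-k\end{smallmatrix}\right)$.
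\item The boundary is $Y_{pk}$ with the standard action.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=S^{1}\times\{1\}\subset\del U$. By \eqref{eq:U} we have $\zeta^{j}K=S^{1}\times\{\zeta^{6j}\}$. Since $p\nmid 6$, these are $p$ disjoint Seifert longitudes of $T$, and so their pairwise linking numbers vanish. Let $K'$ be a small meridian of $K$. Form $V_{k}$ by attaching 2-handles to $B^{4}$ along the curves $\zeta^{j}K$ with framing $0$ and the curves $\zeta^{j}K'$ with framing $-k$. Extend the action by permuting the handles freely. Then (1) is clear, and (2) holds because the linking matrix consists of $p$ diagonal blocks $A_{k}$.

For (3), slam-dunk the meridians. This presents $\del V_{k}$ as $1/k$-surgery on every $\zeta^{j}K$. The framing which the torus $\del U$ induces on these curves is the $0$-framing. So each surgery amounts to cutting along $\del U$ and regluing by $k$ Dehn twists about the curve. These identifications take place in disjoint neighborhoods of the curves, so we can make them near $K$ and translate by the group. Hence, equivariantly,
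\[\del V_{k}=(S^{3}\setminus\Int U)\cup_{\phi}U,\qquad\phi(u,v)=(u\,h(v^{p}),v),\]
where $\phi$ maps $\del U$ to the boundary of the knot exterior and $h\colon S^{1}\to S^{1}$ has degree $k$.

Every map of this form commutes with $\ZZ_{p}$. A homotopy of $h$ is thus an equivariant isotopy of $\phi$, and we may assume that $\phi(u,v)=(uv^{pk},v)$. This is the gluing map for $1/pk$-surgery on $T$. The circle action on the knot exterior now extends over $U$, without fixed points, by
\[t\cdot(u,v)=(t^{1-6pk}u,\,t^{6}v).\]
For $t\in\ZZ_{p}$ this agrees with \eqref{eq:U}. So our action on $\del V_{k}$ is the standard one.
\end{proof}

To remove the homology of $V_{k}$ we use the following special case of the connected sum decomposition theorem of Freedman and Quinn.

\begin{theorem}[{\cite[Theorem 10.3(1)]{FQ90}}]
\label{thm:FQ}
Let $W$ be a compact connected oriented topological 4-manifold whose fundamental group $\pi$ has odd order. Suppose that $\pi_{2}(W)$ is free of rank two over $\ZZ[\pi]$, with intersection form $A_{k}$.
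\begin{enumerate}
\item If $k$ is even, then $W\cong W'\#(S^{2}\times S^{2})$ for some $W'$.
\item If $k$ is odd, then $W$ or its star partner $*W$ is homeomorphic to $W'\#\CC P^{2}\#\CPbar$ for some $W'$.
\end{enumerate}
\end{theorem}

All we need to know about $*W$ is that it is a manifold homotopy equivalent to $W$ relative to the boundary \cite[Section 10.4]{FQ90}, \cite[Proposition 4.16]{CPP}. The general theorem asks that $\pi$ be good, as finite groups are. It also asks that the reduced self-intersection numbers $\tilde\mu$ of the basis vanish. This follows from $\lambda(x,x)=\mu(x)+\overline{\mu(x)}+e(x)$, since $A_{k}$ has integer entries. For nuclei only part (1) is used; it is the hyperbolic embedding theorem, proved in detail in \cite[Section 2.1]{PRT}.

\begin{proposition}
\label{prop:C}
For each $k\neq 0$, the standard action on $Y_{pk}$ extends to a locally linear action on a compact contractible topological 4-manifold $C_{k}$, with a single fixed point, of type $(2,3)$. If $k$ is even, then $V_{k}$ is a free stabilization of $C_{k}$.
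\end{proposition}

\begin{proof}
Let $B\subset V_{k}$ be a small invariant ball about the fixed point, and let $W=(V_{k}\setminus\Int B)/\ZZ_{p}$. Then $\pi_{1}(W)=\ZZ_{p}$, $\pi_{2}(W)=H_{2}(V_{k})$ and $\chi(W)=2$. Theorem \ref{thm:FQ} gives a manifold $W'$ with $\chi(W')=0$. It has the same boundary and fundamental group as $W$, and its boundary components induce the same maps on fundamental groups.

The universal cover $\widetilde{W}'$ is therefore a cobordism with free $\ZZ_{p}$-action between the given actions on $\del B$ and $Y_{pk}$. Put $C_{k}=B\cup\widetilde{W}'$. The action is linear on $B$ and free elsewhere, hence locally linear. Since $C_{k}$ is simply-connected with connected non-empty boundary, its reduced homology is free and concentrated in degree two. As $\chi(C_{k})=1$, it is contractible. For even $k$, the last claim follows by lifting $W\cong W'\#(S^{2}\times S^{2})$ to universal covers.
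\end{proof}

\subsection{Actions on the Closed Summands}

\begin{lemma}
\label{lem:S2S2}
Let $a,b$ be prime to $p$. There are two smooth homologically trivial $\ZZ_{p}$-actions on $S^{2}\times S^{2}$, each with a fixed point of type $(a,-b)$, such that:
\begin{enumerate}
\item The fixed set of the first consists of two points and a sphere, whose class is primitive and has square zero.
\item The second is pseudofree.
\end{enumerate}
\end{lemma}

\begin{proof}
For even $r$, glue two copies of $\CC\times\CC P^{1}$ by $(x',y')=(x^{-1},x^{r}y)$. The resulting Hirzebruch surface is diffeomorphic to $S^{2}\times S^{2}$. The circle acts on it by
\[t\cdot(x,y)=(t^{a}x,t^{b}y),\qquad t\cdot(x',y')=(t^{-a}x',t^{b+ra}y').\]
The fiber $x=0$ contains fixed points of types $(a,b)$ and $(a,-b)$. For (1), choose an even $r$ with $b+ra\equiv 0\pmod p$, which is possible because $p\nmid 2a$. Then $\ZZ_{p}$ fixes the fiber $x'=0$ pointwise. For (2), take $r=0$.
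\end{proof}

The next lemma is needed only for the family $P$. Let $E$ be the closed simply-connected topological 4-manifold with form $-E_{8}$. We use the Edmonds--Ewing realization theorem \cite{EE92} in the following form \cite[Proposition 2.5]{Kiy11}. Take linear pseudofree $\ZZ_{p}$-actions on $S^{4}$ and on eight copies of $\CPbar$, and suppose that their $26$ fixed points include eight disjoint cancelling pairs. Then the other ten points are the fixed point data of a locally linear, homologically trivial, pseudofree action on $E$.

\begin{lemma}
\label{lem:E8}
There is a locally linear, homologically trivial, pseudofree $\ZZ_{p}$-action on $E$ with a fixed point of type $(2,3)$.
\end{lemma}

\begin{proof}
If $a$, $b$ and $a-b$ are prime to $p$, then $\CPbar$ has a linear action with fixed points of types
\[(a,-b),\quad(a,b-a),\quad(b,a-b).\]
Summing with it blows up a point of type $(a,b)$. At least one of the two new points can be blown up again in this way. Otherwise $b\equiv 2a$ and $a\equiv 2b$, which gives $3a\equiv 0\pmod p$.

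Take $S^{4}$ with fixed points of types $(2,3)$ and $(2,-3)$. If $p\geq 7$, then $2\not\equiv-3$, and eight successive blow-ups starting at the second point supply the eight cancelling pairs. If $p=5$, take four copies of $\CPbar$ with $(a,b)=(1,-1)$ and four with $(a,b)=(2,-2)$. They contain eight points of type $(1,-2)$ and eight of type $(1,2)$, which cancel. In both cases the point of type $(2,3)$ on $S^{4}$ survives.
\end{proof}

\subsection{Assembling the Actions}

We use the classification theorem of Freedman and Boyer \cite{Boy86}: if two compact simply-connected oriented topological 4-manifolds have isomorphic even forms and are bounded by the same integral homology sphere, then they are homeomorphic relative to the boundary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[D=\begin{cases}C_{2n}&\text{if }X=N(2pn),\\ (-C_{1-2n})\#E&\text{if }X=P(2pn-p+1).\end{cases}\]
The connected sum is made at the fixed point of $-C_{1-2n}$, which has type $(2,-3)$, and the point of type $(2,3)$ from Lemma \ref{lem:E8}. In both cases $\del D=\del X$. Moreover $D$ carries a locally linear, homologically trivial, pseudofree action which is standard on the boundary and has a fixed point, say of type $(a,b)$.

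At this point, take the equivariant sum of $D$ with each of the two actions of Lemma \ref{lem:S2S2}. The manifold $D\#(S^{2}\times S^{2})$ is simply-connected and has the boundary and the even form of $X$, so it is homeomorphic to $X$ relative to the boundary. We obtain two locally linear, homologically trivial extensions of the standard action over $X$. Call the first $\tau$ and the second $\sigma$. The action $\sigma$ is pseudofree.

The fixed set of $\tau$ consists of isolated points and a sphere $S$, whose class is primitive and has square zero. Suppose that $\tau$ were smooth in some smooth structure on $X$. Then $S$, as a component of the fixed set, would be a smooth submanifold. This contradicts Proposition \ref{prop:obstruction} with $r=1$.
\end{proof}

\section{Stabilizations}
\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(1) A rotation of one factor of $S^{2}\times S^{2}$ fixes two parallel copies $S',S''$ of the other factor. Stabilizing along a fixed sphere $S$ replaces it by the two fixed spheres $S\#S'$ and $S''$, and leaves the rest of the fixed set unchanged. The new spheres have square zero, and their classes span the same subgroup as $[S]$ and $[S'']$. By induction, after $M$ stabilizations there are $M+1$ disjoint fixed spheres of square zero whose classes are a basis of a direct summand of the second homology. By Proposition \ref{prop:obstruction} with $r=M+1$, they cannot all be smooth in any smooth structure.

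(2) Here $X=C_{2n}\#(S^{2}\times S^{2})$ equivariantly, for both $\tau$ and $\sigma$. The free part of the action is connected, so we may perform the stabilization in $C_{2n}$. By Proposition \ref{prop:C} the result is $V_{2n}\#(S^{2}\times S^{2})$. This is an equivariant connected sum of two smooth actions, and so it is smooth.
\end{proof}

\end{document}
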